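# The RO(C_p)-graded cohomology of Grassmannians and flag manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the additive $RO(G)$-graded Bredon cohomology of every Grassmannian and partial flag manifold of a representation in two settings: real representations of $C_2$ with $\underline{\mathbb F}_2$ coefficients, and complex representations of $C_p$ with arbitrary coefficients. The degrees of the generators are given by an explicit statistic on words. This solves a problem of Dugger and supplies the degrees left undetermined by Ferland and Lewis. As a by-product we prove the $n!$ theorem for rectangles over every field.

## 1. Introduction

### 1.1. The problem and previous results

Let $G=C_p$ with $p$ prime, and let $V$ be a finite-dimensional representation of $G$. For complex $V$, Ferland and Lewis [FL] proved that the $RO(G)$-graded homology of $\mathrm{Gr}_k(V)$ is free over that of a point. For real representations of $C_2$ and $\underline{\mathbb F}_2$ coefficients, freeness is due to Kronholm [Kr] and Hogle–May [HM].

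These theorems do not give the degrees of the generators, because the Schubert cell spectral sequence has nonzero differentials which move them. Write $\mathbb R^{n,b}$ for the $n$-dimensional representation of $C_2$ with $b$ sign summands. The best previous results are the following.

* Projective spaces were computed by Lewis [Le] and Kronholm [Kr]. See also [BDK], and [BG] for related work on cyclic groups of square-free order.
* Dugger [Du] computed the infinite real Grassmannians. He posed the finite case as Open Question (4).
* Hogle [Ho1] computed $\mathrm{Gr}_k(\mathbb R^{n,1})$, $\mathrm{Gr}_2(\mathbb R^{n,2})$ and their complex analogues.
* Hogle [Ho2] settled further individual cases by computer. His search leaves two possibilities for $\mathrm{Gr}_3(\mathbb R^{7,2})$ and six for $\mathrm{Gr}_4(\mathbb R^{8,2})$.

We solve the problem in general, and for all partial flag manifolds.

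### 1.2. Results

Let $c_1,\dots,c_n$ be a sequence of *colours*. Call it **admissible** if it is a concatenation of rows $R_h\cdots R_2R_1$, where $R_m$ lists, once each and in any order, the colours that occur at least $m$ times. An example is $0\,|\,0\,|\,01\,|\,01$. Every finite multiset has an admissible ordering.

Fix nonnegative integers $\mathbf k=(k_1,\dots,k_\ell)$ with sum $n$. Let $\mathcal W(\mathbf k)$ be the set of words $w=w_1\cdots w_n$ in which the letter $j$ occurs $k_j$ times. For letters $a,b$, let $[a,b)=\{a,a+1,\dots,b-1\}$, read cyclically modulo $\ell$, with $[a,a)=\emptyset$.

For a position $s$, let $s^-$ be the last earlier position of the same colour. If there is none, put $w_{s^-}=1$. Set $J_s=[w_{s^-},w_s)$.

A **cyclic inversion** of $w$ is a pair $s<s'$ with $w_{s'}\in J_s$. Let $I(w)$ be the number of cyclic inversions, and let $E(w)$ be the number of them with $c_s=c_{s'}$.

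In the real case let $p=2$ and let $L$ be the sign representation. In the complex case let $p$ be any prime and let $L$ be the standard character. Write
$$V=L^{c_1}\oplus\dots\oplus L^{c_n},\qquad c_s\in\mathbb F_p,$$
with $(c_s)$ admissible. Here $L^c$ denotes a tensor power. Let $X=\mathrm{Fl}_{\mathbf k}(V)$ be the space of orthogonal decompositions $V=S_1\oplus\dots\oplus S_\ell$ with $\dim S_j=k_j$. Put
$$W_w=\bigoplus_{(s,s')\text{ a cyclic inversion of }w}L^{c_{s'}-c_s}.$$

**Theorem A.**

(a) *In the real case, $H^{*,*}(X;\underline{\mathbb F}_2)$ is free over the cohomology of a point, with one generator for each $w\in\mathcal W(\mathbf k)$. This generator has topological degree $I(w)$ and weight $I(w)-E(w)$.*

(b) *In the complex case, let $\underline A$ be the Burnside Mackey functor. There is an equivalence of $H\underline A$-modules*
$$H\underline A\wedge X_+\simeq\bigvee_{w\in\mathcal W(\mathbf k)}H\underline A\wedge S^{W_w}.$$
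*Hence $H_G^\star(X;\underline M)\cong\bigoplus_wH_G^{\star-W_w}(\mathrm{pt};\underline M)$ for every Mackey functor $\underline M$, and likewise in homology.*

For Grassmannians we have $\ell=2$, and $s<s'$ is a cyclic inversion exactly when $w_{s^-}\ne w_s\ne w_{s'}$. Record a generator of degree $i$ and weight $m$ as $x^iy^m$. The rule reproduces Hogle's table for $\mathrm{Gr}_3(\mathbb R^{6,2})$. For the undecided case $\mathrm{Gr}_3(\mathbb R^{7,2})$ it gives
$$\begin{aligned}1&+(x+x^2)y+(x^2+3x^3+4x^4+2x^5+x^6)y^2+(2x^5+4x^6+3x^7+x^8)y^3\\&+(x^7+3x^8+3x^9+2x^{10})y^4+(x^{11}+x^{12})y^5.\end{aligned}$$

For multiples of the regular representation, the answer is a coefficient of a Macdonald polynomial (Corollary 3). Theorem A is additive; we do not give a presentation of the cohomology ring.

The same algebra has a second consequence. Let $\mu\subset\mathbb N^2$ be a Young diagram with $n$ ordered cells, and let $K$ be a field. Define a linear form $\theta$ on $K[x_1,\dots,x_n,y_1,\dots,y_n]$ as follows. If the pairs $(\alpha_j,\beta_j)$ are a permutation of the cells of $\mu$, then $\theta(x^\alpha y^\beta)$ is the sign of that permutation. Otherwise it is $0$. The Garsia–Haiman ring is
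$$R_\mu(K)=K[x,y]\big/\{f:\theta(fg)=0\text{ for all }g\}.$$

**Theorem C.** *If $\mu=(r^b,s)$ with $0\le s<r$, then $\dim R_\mu(K)=n!$ for every field $K$.*

In characteristic zero this holds for all $\mu$ by Haiman's $n!$ theorem [Ha]. Elementary proofs exist for special shapes, such as two columns [AG]. To my knowledge, the statement for all rectangles in every characteristic is new.

### 1.3. Method

We start from an idea of Lewis [Le], whose proof was corrected in Shulman's thesis [Sh, §3.2]: Bredon classes can be studied by comparing their underlying and fixed-point images. There the comparison computes products once the generators are known. We replace the underlying image by the Borel image and use the comparison to construct the generators.

The problem becomes that of finding the relative position of two filtrations on one algebra (Theorem B). A chain of ideals bounds their intersections from above. A deformation bounds certain sums of these intersections from below, and the bounds agree. The deformation argument and the duality argument of §8 are in the spirit of orbit harmonics [GH].

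## 2. Two filtrations

Let $R$ be a commutative ring and let $\pi\in R[z]$ be monic of degree $n$. The *factorization algebra* $A_R(\pi,\mathbf k)$ is generated over $R$ by the coefficients of monic polynomials $f_j$ of degrees $k_j$, subject to $f_1\cdots f_\ell=\pi$. We take it to be zero if some $k_j<0$. The coefficient of $z^{k_j-i}$ in $f_j$ has degree $i$.

We use two standard facts.

**(F1)** The construction commutes with base change. There is a fixed set of homogeneous integer polynomials in the generators which is an $R$-basis for all $R$ and $\pi$. Their degrees are enumerated by the $q$-multinomial coefficient $\binom n{\mathbf k}_q$. The universal case is the freeness of $\mathbb Z[z_1,\dots,z_n]^{S_{k_1}\times\dots\times S_{k_\ell}}$ over the symmetric polynomials.

**(F2)** If $\pi',\pi''$ are monic and generate the unit ideal of $R[z]$, then $f_j\mapsto f_j'f_j''$ defines an isomorphism
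$$A_R(\pi'\pi'',\mathbf k)\cong\prod_{\mathbf k'+\mathbf k''=\mathbf k}A_R(\pi',\mathbf k')\otimes_RA_R(\pi'',\mathbf k''),$$
where $\mathbf k'$ has sum $\deg\pi'$. Indeed, locally on the base, each $f_j$ factors uniquely into a monic divisor of $\pi'$ and a monic divisor of $\pi''$.

We also use the $q$-Pascal identity. For any total order $\prec$ on the letters,
$$\binom n{\mathbf k}_q=\sum_jq^{\sum_{h\prec j}k_h}\binom{n-1}{\mathbf k-\mathbf e_j}_q.\tag{1}$$

Now let the colours $c_s$ lie in a field $K$, and let $\lambda_c$ be the multiplicity of $c$. Put
$$\pi=\prod_s(z-c_s),\qquad A=A_K(\pi,\mathbf k).$$

**The first filtration.** Let $F_i\subset A$ be spanned by the monomials of degree at most $i$ in the generators. By (F1), $\operatorname{gr}^FA$ has Hilbert series $\binom n{\mathbf k}_q$.

Let $\widetilde A=A_{K[t]}(\prod_s(z-c_st),\mathbf k)$, with $\deg t=1$. Setting $t=1$ identifies the degree $i$ part of $\widetilde A$ with $F_i$. We write $\tilde v$ for the element corresponding to $v\in F_i$.

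**The second filtration.** By (F2),
$$A=\prod_\kappa A_\kappa,\qquad A_\kappa=\bigotimes_cA_K\big(\xi^{\lambda_c},(\kappa_{1c},\dots,\kappa_{\ell c})\big).\tag{2}$$
Here $\kappa$ runs over nonnegative integer matrices with row sums $k_j$ and column sums $\lambda_c$. If $g_{jc}(\xi)$ are the universal factors of $\xi^{\lambda_c}$, then $f_j(z)=\prod_cg_{jc}(z-c)$ in $A_\kappa$.

Each $A_\kappa$ is graded, so $A$ is graded. Write $v^{(m)}$ for the degree $m$ component of $v$. Let $N^e$ be the sum of the components of degree at least $e$.

Any two finite filtrations of a finite-dimensional vector space have an *adapted basis*. Here this means a basis with bidegrees such that $F_i$ is spanned by the vectors of first degree at most $i$, and $N^e$ by those of second degree at least $e$.

**Theorem B.** *If $(c_s)$ is admissible, then over every field*
$$\dim(F_i\cap N^e)=\#\{w\in\mathcal W(\mathbf k):I(w)\le i,\ E(w)\ge e\}.\tag{3}$$
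*Equivalently, $A$ has an adapted basis $(v_w)$ with bidegrees $(I(w),E(w))$.*

## 3. The upper bound

**Lemma 1.** *For any colour sequence, $A$ has a chain of subspaces with one-dimensional successive quotients indexed by $\mathcal W(\mathbf k)$. On the quotient indexed by $w$, the induced filtrations $F$ and $N$ jump at $I(w)$ and $E(w)$.*

*Proof.* We prove a more general statement by induction on $n$. First, in the definition of $J_s$, allow each colour $c$ an arbitrary starting letter $\sigma_c$ in place of $1$. Second, given integers $m_{jc}$, raise the grading of $A_\kappa$ by $\sum_{j,c}m_{jc}\kappa_{jc}$ before defining $N$. We claim that the jumps are at
$$I(w)\qquad\text{and}\qquad E(w)+\sum_sm_{w_s,c_s}.$$
The case $n=0$ is trivial.

Let $c=c_1$, and order the letters cyclically starting from $\sigma_c$. Put
$$P_j=\prod_{h\in[\sigma_c,j)}f_h(c),\qquad d_j=\sum_{h\in[\sigma_c,j)}k_h.$$
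Since $\prod_hf_h(c)=\pi(c)=0$, the ideals $P_jA$ filter $A$, with quotients $Q_j=P_jA/P_jf_j(c)A$. Dividing $f_j$ by $z-c$ gives
$$A/(f_j(c))\cong A_j:=A_K\big(\pi/(z-c),\mathbf k-\mathbf e_j\big).$$
Multiplication by $P_j$ is a surjection $A_j\to Q_j$. These surjections are isomorphisms, since $\sum_j\dim A_j=\dim A$.

The isomorphism sends $F_{i-d_j}A_j$ into $F_iQ_j$. By (1),
$$\sum_j\dim F_{i-d_j}A_j=\dim F_iA=\sum_j\dim F_iQ_j.$$
So it identifies $F_{i-d_j}A_j$ with $F_iQ_j$.

Next consider $N$. In $A_\kappa$, the element $f_h(c)$ is a unit times $g_{hc}(0)$, and $g_{hc}(0)$ is homogeneous of degree $\kappa_{hc}$. Thus our ideals are homogeneous. The graded quotient $A_\kappa/(f_j(c))$ is the factor of $A_j$ obtained by lowering $\kappa_{jc}$ by one, and it is zero if $\kappa_{jc}=0$.

Up to a unit, $P_j$ is homogeneous of degree $\sum_{h\in[\sigma_c,j)}\kappa_{hc}$ in $A_\kappa$. Units preserve $N$. Let $m'$ be obtained from $m$ by adding $1$ to $m_{hc}$ for each $h\in[\sigma_c,j)$. It follows that the filtration induced on $Q_j\cong A_j$ is the one defined by $m'$, shifted by $m_{jc}$.

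Apply the induction hypothesis to $A_j$, using $m'$ and the new starting letter $j$ for the colour $c$. For $w=jw'$ we have
$$I(w)=d_j+I(w'),\qquad E(w)=\#\{s>1:c_s=c,\ w_s\in[\sigma_c,j)\}+E(w').$$
These identities give the claimed jumps. ∎

For a subspace $U\subset A$ with the induced filtrations,
$$\dim(F_i\cap N^e)\le\dim(F_iU\cap N^eU)+\dim\big(F_i(A/U)\cap N^e(A/U)\big).\tag{4}$$
Equality holds exactly when $F_i\cap N^e$ surjects onto the last intersection. Applying (4) along the chain of Lemma 1 proves the inequality $\le$ in (3).

## 4. A combinatorial identity

Suppose that $(c_s)$ is admissible and has $r$ colours. Its last row consists of the last $r$ positions and contains each colour once. Write $w=w'w''$, where $w''$ has length $r$.

**Lemma 2.** *Fix $w'$ and the content $\mathbf k''$ of $w''$. Then*
$$\sum_{w''}q^{I(w)-rE(w)}=q^{I(w')-rE(w')}\binom r{\mathbf k''}_q.$$

*Proof.* The indicator function of $[a,b)$ at $j$ is $\mathbf 1[j<b]-\mathbf 1[j<a]+\mathbf 1[b<a]$. Let $b_c$ be the last letter of colour $c$, and let $D_c=\#\{s:c_s=c,\ w_s<w_{s^-}\}$. Telescoping gives
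$$\#\{s:c_s=c,\ j\in J_s\}=D_c+\mathbf 1[j<b_c].\tag{5}$$
Take $j=b_c$. Since $w_s\notin J_s$, we obtain
$$E(w)-E(w')=\sum_cD_c.\tag{6}$$

Now sum (5) over all colours and over the $r$ letters of $w''$. This counts the pairs $(s,s')$ with $s'$ in the last row and $w_{s'}\in J_s$. The total is $r\sum_cD_c$ plus the number of unordered pairs of positions in the last row that carry different letters.

The pairs with $s<s'$ number $I(w)-I(w')$. In the remaining pairs $s'<s$, so both positions lie in the last row. Therefore
$$I(w)-rE(w)=I(w')-rE(w')+\#\{n-r<s'<s:\ w_{s'}\notin J_s\cup\{w_s\}\}.\tag{7}$$

For $s$ in the last row, $w_{s^-}$ is determined by $w'$. Choose the letters of $w''$ from right to left. Position $s$ contributes the number of remaining letters that come strictly after $w_s$ in the cyclic order starting at $w_{s^-}$. Repeated use of (1) finishes the proof. ∎

## 5. The lower bound

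We prove Theorem B by induction on $n$, the case $n=0$ being trivial. Deleting the last row leaves an admissible sequence, so the theorem holds for that sequence. We will deform the $r$ roots of the last row away from the others.

Let $B$ be a commutative $K$-algebra and let $\epsilon\in B$. Grade $B[t,\tau^{\pm1}]$ by placing $B$ in degree $0$, $t$ in degree $1$ and $\tau$ in degree $r$. Define
$$\pi'=\prod_c(z-ct)^{\lambda_c-1},\qquad\pi''=\prod_c(z-ct)-\epsilon\tau,\qquad\mathcal A=A_{B[t,\tau^{\pm1}]}(\pi'\pi'',\mathbf k).$$
The ring $\mathcal A$ is graded.

Put $\phi(z)=\prod_c(z-c)$. By Hensel's lemma,
$$\phi(z)-\epsilon\tau=\prod_c(z-c-\tau\eta_c),\qquad\eta_c\in B[[\tau]],\quad\eta_c\equiv\epsilon/\phi'(c)\pmod\tau.$$
If $\epsilon=0$, then $\eta_c=0$. Set
$$\Lambda=\prod_\kappa\bigotimes_cA_{B[[\tau]]}\big(\xi^{\lambda_c-1}(\xi-\eta_c),(\kappa_{1c},\dots,\kappa_{\ell c})\big).$$
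There is a ring homomorphism $\iota:\mathcal A\to\Lambda[\tau^{-1}]$ given by
$$t\mapsto1,\qquad f_j(z)\mapsto\prod_c\tau^{\kappa_{jc}}g_{jc}\big((z-c)/\tau\big).\tag{8}$$
Define
$$\Gamma_d(B,\epsilon)=\ker\big(\mathcal A_d\to\Lambda[\tau^{-1}]/\Lambda\big).$$

**Step 1: semicontinuity.** By (F1), the source and target of this map are free $B$-modules, with bases independent of $B$ and $\epsilon$. Its matrix is specialized from the universal case $B=K[\epsilon]$.

Any finite set of columns forms a finite matrix, whose rank over $K(\epsilon)$ is at least its rank at $\epsilon=0$. Any finite set of kernel vectors involves only finitely many columns. Hence
$$\dim_K\Gamma_d(K,0)\ge\dim_{K(\epsilon)}\Gamma_d(K(\epsilon),\epsilon).\tag{9}$$

**Step 2: the special fibre.** For $B=K$ and $\epsilon=0$, we have $\mathcal A=\widetilde A[\tau^{\pm1}]$ and $\Lambda=A[[\tau]]$. Formula (8) becomes
$$\iota(\tilde v)=\sum_m\tau^mv^{(m)}.\tag{10}$$
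An element of $\mathcal A_d$ is uniquely a finite sum $\sum_e\tau^{-e}\tilde v_e$ with $v_e\in F_{d+re}$. Its image is $\sum_{e,m}\tau^{m-e}v_e^{(m)}$.

Distinct terms cannot cancel, since they differ either in the power of $\tau$ or in the degree in $A$. So the image lies in $\Lambda$ exactly when $v_e\in N^e$ for every $e$. Thus
$$\Gamma_d(K,0)\cong\bigoplus_{e\in\mathbb Z}F_{d+re}\cap N^e.\tag{11}$$
Only finitely many summands are nonzero.

**Step 3: the generic fibre.** Take $B=K(\epsilon)$. The polynomials $\pi'$ and $\pi''$ are comaximal, because $\pi''(ct)=-\epsilon\tau$ is a unit. Also $\xi^{\lambda_c-1}$ and $\xi-\eta_c$ are comaximal over $B[[\tau]]$, because $\eta_c$ is a unit. So (F2) gives
$$\mathcal A=\prod_{\mathbf k'+\mathbf k''=\mathbf k}\mathcal A'_{\mathbf k'}\otimes\mathcal A''_{\mathbf k''},\qquad\Lambda=\prod_{\mathbf k'+\mathbf k''=\mathbf k}\Lambda'_{\mathbf k'}\otimes\Lambda''_{\mathbf k''}.$$
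The primed rings are built from $\pi'$ and the $\xi^{\lambda_c-1}$. The doubly primed rings are built from $\pi''$ and the $\xi-\eta_c$. Under these decompositions, $\iota$ is the product of the maps $\iota'\otimes\iota''$ defined by (8), as one checks on the $f_j$.

By induction, $\mathcal A'_{\mathbf k'}$ has a basis over $B[t,\tau^{\pm1}]$ consisting of the elements
$$\tau^{-E(w')}\tilde v_{w'},\qquad w'\in\mathcal W(\mathbf k').$$
They have degrees $I(w')-rE(w')$. By (10), they map into $\Lambda'_{\mathbf k'}$.

The basis of $\mathcal A''_{\mathbf k''}$ from (F1) maps into $\Lambda''_{\mathbf k''}$, since the coefficients in (8) involve no negative powers of $\tau$. Its degrees are enumerated by $\binom r{\mathbf k''}_q$.

The tensor products of these elements form a homogeneous basis of $\mathcal A$, and their $B[t,\tau]$-span maps into $\Lambda$. By Lemma 2, this span has Hilbert series
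$$\frac{\sum_{w\in\mathcal W(\mathbf k)}q^{I(w)-rE(w)}}{(1-q)(1-q^r)}.$$
The coefficient of $q^d$ in this series is $\sum_e\#\{w:I(w)\le d+re,\ E(w)\ge e\}$.

**Step 4: comparison.** Combining this count with (9) and (11) gives
$$\sum_e\dim(F_{d+re}\cap N^e)\ \ge\ \sum_e\#\{w:I(w)\le d+re,\ E(w)\ge e\}.$$
Section 3 gives the opposite inequality term by term. So equality holds in every term, for every $d$. This proves Theorem B. ∎

## 6. Cohomology modulo p

We treat the real and complex cases together. Let $\delta=\dim_{\mathbb R}L$, take $K=\mathbb F_p$, and write $H^\star=H_G^\star(-;\underline{\mathbb F}_p)$. Let $a\in H^L(\mathrm{pt})$ be the Euler class. Let $u\in H^{L-\delta}(\mathrm{pt})$ be the orientation class, which restricts nonequivariantly to $1$.

We use the following standard facts.

* The class $u$ is invertible on $X\times EG$. The integer-graded part of $H^\star(X\times EG)$ is the Borel cohomology $H^*(X_{hG};\mathbb F_p)$, and $t=a/u$ is the Borel Euler class of $L$.
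* There is a Künneth isomorphism $H^\star(X^G)=H^*(X^G;\mathbb F_p)\otimes H^\star(\mathrm{pt})$.
* Restriction $H^\star(X)\to H^\star(X^G)$ is an isomorphism after inverting $a$.

Send $f_j$ to the monic polynomial whose roots are the Chern roots of $S_j$, or its Stiefel–Whitney roots in the real case. This defines a ring map $\widetilde A\to H^*(X_{hG};\mathbb F_p)$ that multiplies degrees by $\delta$. It induces Borel's presentation $\widetilde A/t\cong H^*(X;\mathbb F_p)$.

The components of $X^G$ are indexed by the matrices $\kappa$ of (2). Each is a product of flag manifolds of the isotypic summands of $V$, and its cohomology is $A_\kappa$. Over this component $S_j=\bigoplus_cS_{jc}\otimes L^c$, where the $S_{jc}$ are the tautological bundles. So $f_j(z)$ restricts to $\prod_cg_{jc}(z-ct)$. Consequently, for $v\in F_i$, the class $\tilde v$ restricts to
$$\sum_{m\le i}v^{(m)}t^{i-m}.$$

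Take an adapted basis $(v_w)$ from Theorem B. Fix $w$, and put $i=I(w)$, $e=E(w)$ and $\alpha_w=\delta e+(i-e)L$. Consider the two classes
$$u^{i-e}\tilde v_w\in H^{\alpha_w}(X\times EG),\qquad\sum_{m=e}^iv_w^{(m)}a^{i-m}u^{m-e}\in H^{\alpha_w}(X^G).\tag{12}$$
They agree on $X^G\times EG$, because $v_w\in N^e$.

The space $X$ is the homotopy pushout of $X^G\leftarrow X^G\times EG\to X\times EG$, as one checks on underlying spaces and on fixed points. By Mayer–Vietoris, the classes (12) come from a class in $H^{\alpha_w}(X)$. These classes define a module map
$$\Psi:\bigvee_w\Sigma^{-\alpha_w}H\underline{\mathbb F}_p\longrightarrow\operatorname{Map}(X_+,H\underline{\mathbb F}_p).$$

The $\tilde v_w$ form a basis modulo $t$, so $\Psi$ is a nonequivariant equivalence. Hence $a$ acts invertibly on its cofibre.

The leading terms $v_w^{(E(w))}$ form a basis of $H^*(X^G;\mathbb F_p)$. By triangularity, the second classes in (12) form a basis of $H^\star(X^G)[a^{-1}]$. So $\Psi$ is an equivalence after inverting $a$, and its cofibre is therefore zero.

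Finally, for $0<c<p$, the power map $S^L\to S^{L^c}$ is the identity on fixed points and has degree prime to $p$. It becomes an equivalence after smashing with $H\underline{\mathbb F}_p$. We may therefore replace $\alpha_w$ by $W_w$, which gives
$$H^\star(X)\cong\bigoplus_wH^{\star-W_w}(\mathrm{pt}).\tag{13}$$
This proves Theorem A(a). ∎

**Corollary 3.** *Suppose the colour sequence consists of $b$ identical rows of length $r$. Then $\sum_wq^{I(w)-rE(w)}t^{E(w)}$ is the coefficient of $Z^{\mathbf k}$ in the modified Macdonald polynomial $\widetilde H_{(r^b)}(Z;q,t)$. In particular, the bigraded Poincaré polynomial of $\mathrm{Gr}_k(\mathbb R^{2b,b})$ is the coefficient of $Z_1^kZ_2^{2b-k}$ in $\widetilde H_{(2^b)}(Z;xy,x^2y)$.*

*Proof.* Enter $w$ in the rectangle from bottom to top, filling each row from right to left, and reverse the alphabet. Iterating (6) shows that $E$ is Haglund's statistic $\operatorname{maj}$. Iterating (7) shows that $I-rE$ counts the inversion triples and the inversions in the bottom row, so it is $\operatorname{inv}$. Now apply the formula $\widetilde H_\mu=\sum_\sigma q^{\operatorname{inv}\sigma}t^{\operatorname{maj}\sigma}Z^\sigma$ of [HHL]. ∎

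## 7. Arbitrary coefficients

Let $V$ be complex. We first realize the chain of Lemma 1 geometrically.

**Lemma 4.** *The spectrum $\Sigma^\infty X_+$ has a finite filtration $0=Y_0\to Y_1\to\cdots$ whose successive cofibres are the spheres $S^{W_w}$, one for each $w$.*

*Proof.* Let $v$ be a unit vector in the first summand $L^{c_1}$ of $V$, and choose distinct real numbers $\gamma_j$. Consider the $G$-invariant function
$$(S_1,\dots,S_\ell)\longmapsto\sum_j\gamma_j\,|\operatorname{pr}_{S_j}v|^2.$$
Its pullback to $U(V)$ is also the pullback of a Hermitian form on the unit sphere, along the submersion $g\mapsto g^{-1}v$. So it is a Morse–Bott function. Its critical manifolds and their negative normal bundles are
$$X_j=\{v\in S_j\}=\mathrm{Fl}_{\mathbf k-\mathbf e_j}(v^\perp),\qquad\nu_j=\bigoplus_{\gamma_h<\gamma_j}\operatorname{Hom}(L^{c_1},S_h).$$
By equivariant Morse theory [Wa], the Thom space of any $G$-vector bundle $\zeta$ over $X$ has a filtration whose quotients are the Thom spaces of $\zeta\oplus\nu_j$ over $X_j$.

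Start with $\zeta=0$ and iterate. At step $s$, having chosen $w_1,\dots,w_{s-1}$, let the $\gamma_j$ increase in the cyclic order starting at $w_{s^-}$. Choosing the letter $w_s$ then adds the bundle $\bigoplus_{h\in J_s}\operatorname{Hom}(L^{c_s},S_h)$.

After $n$ steps the base is a point. At that point, the bundle $S_h$ of step $s$ has fibre $\bigoplus_{s'>s,\ w_{s'}=h}L^{c_{s'}}$. So the accumulated representation is $W_w$. ∎

*Proof of Theorem A(b).* All the groups in (13) are finite-dimensional in each degree. A nonzero connecting map in the mod $p$ cohomology of the filtration would make the left side of (13) smaller than the right side. So all these connecting maps vanish.

Suppose inductively that $\operatorname{Map}(Y_{m-1},H\underline A)$ is the wedge of the modules $\Sigma^{-W_w}H\underline A$ indexed by the cells of $Y_{m-1}$. Let $S^{W}$ be the next cofibre. The connecting map sends each generator to a class in $H_G^\beta(\mathrm{pt};\underline A)$, where $\beta=W_w+1-W$. This class reduces to zero with $\underline{\mathbb F}_p$ coefficients.

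Both $\dim\beta$ and $\dim\beta^G$ are odd. We claim that reduction is injective in such degrees.

The kernel of $\underline A\to\underline{\mathbb Z}$ is a Mackey functor concentrated at $G/G$. The cohomology of a point with such coefficients vanishes when $\dim\beta^G\ne0$. So $H_G^\beta(\mathrm{pt};\underline A)$ injects into $H_G^\beta(\mathrm{pt};\underline{\mathbb Z})$.

On the latter group, multiplication by $p$ is restriction followed by transfer. This is zero because $\dim\beta\ne0$. The Bockstein sequence now shows that the group injects into $H_G^\beta(\mathrm{pt};\underline{\mathbb F}_p)$, proving the claim.

Thus the connecting map is null, and the induction continues. Dualizing gives the stated equivalence. The assertion for $\underline M$ follows because $H\underline M$ is an $H\underline A$-module. ∎

## 8. The n! theorem for rectangles

We prove Theorem C. Extending $K$ does not change the dimension, so we may choose a set $C\subset K$ with $r$ elements. Put $\phi=\prod_{c\in C}(z-c)$. Let $c_1,c_2,\dots$ run periodically through $C$. Every initial segment of this sequence is admissible.

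Let $A=A_K(\pi,(1^n))$ with $\pi=\prod_{m\le n}(z-c_m)$, and write $f_j=z-z_j$. The cells of $\mu$ are the pairs $(m\bmod r,\lfloor m/r\rfloor)$ for $0\le m<n$.

Both filtrations are multiplicative. Hence
$$\overline A=\bigoplus_{i,e}\overline A_{i,e},\qquad\overline A_{i,e}=\frac{F_i\cap N^e}{F_{i-1}\cap N^e+F_i\cap N^{e+1}},$$
is a bigraded ring of dimension $n!$. Define $\psi:K[x,y]\to\overline A$ by
$$x_j\mapsto[z_j]\in\overline A_{1,0},\qquad y_j\mapsto[\phi(z_j)]\in\overline A_{r,1}.$$

**Step 1: $\psi$ is surjective.** Fix $i$ and $e\ge0$, and choose $M\ge n+e$. Let
$$A^+=A_K\big(\phi^M\pi,(rM,1^n)\big).$$
Setting the first factor equal to $\phi^M$ gives a quotient map $A^+\to A$. In the chain of Lemma 1, this is the quotient indexed by the words beginning with $rM$ ones. The intervals $J_s$ for these positions are empty, so the induced filtrations are those of $A$.

By Theorem B, equality holds in (4) along this chain. So each element of $F_iA\cap N^eA$ lifts to $F_iA^+\cap N^eA^+$.

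In $A^+$ the first factor equals $\phi^M\pi/\prod_j(z-z_j)$. Hence the lift is represented by a polynomial $h(z_1,\dots,z_n)$ of degree at most $i$.

The factors (2) of $A^+$ are indexed by all points $\gamma\in C^n$. The factor at $\gamma$ is $K[z_1-\gamma_1,\dots,z_n-\gamma_n]$ modulo homogeneous relations. These relations say that certain polynomials of degree at most $n$ divide powers $\xi^m$ with $m\ge M$, so they have degree greater than $M-n\ge e$. Therefore $h$ vanishes to order at least $e$ at every point of $C^n$. Equivalently,
$$h\in(\phi(z_1),\dots,\phi(z_n))^e.$$

The products $\prod_jz_j^{\alpha_j}\phi(z_j)^{\beta_j}$ with all $\alpha_j<r$ form a basis of the polynomial ring. This basis is adapted both to total degree and to the powers of this ideal. So $h$ is a combination of such products with $|\alpha|+r|\beta|\le i$ and $|\beta|\ge e$. This proves surjectivity.

**Step 2: a perfect pairing.** Let
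$$\partial f=\frac{\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\,\sigma f}{\prod_{i<j}(z_j-z_i)}.$$
It is classical that $\partial(fg)$ is a perfect pairing on $\mathbb Z[z_1,\dots,z_n]$ over the symmetric polynomials [De]. By base change it gives a perfect pairing on $A$.

The Hilbert series of $\operatorname{gr}^FA$ is $[n]_q!$, and that of $\operatorname{gr}_NA$ is a multiple of $\prod_c[\lambda_c]_q!$. They are palindromic, of degrees
$$i_0=\binom n2,\qquad e_0=\sum_c\binom{\lambda_c}2=\sum_{m=0}^{n-1}\lfloor m/r\rfloor.$$
We have $\partial F_{i_0-1}=0$ and $N^{e_0+1}=0$. So $\partial$ induces a linear form $\bar\partial$ on $\overline A_{i_0,e_0}$, which we extend by zero to $\overline A$.

Consider the Gram matrix of $\partial$ in an adapted basis. An entry pairing the bidegrees $(i,e)$ and $(i',e')$ can be nonzero only if
$$i+i'\ge i_0\quad\text{and}\quad e+e'\le e_0.$$
The average bidegree of a basis vector is $(i_0/2,e_0/2)$. So in each nonzero term of the determinant, all these inequalities are equalities. The Gram determinant of $\bar\partial$ therefore equals that of $\partial$, and $\bar\partial(fg)$ is a perfect pairing on $\overline A$.

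**Step 3: identification.** Order the cells of $\mu$ by $m$; this affects only the sign of $\theta$. We claim that $\bar\partial\psi=\theta$. Both forms vanish on $x^\alpha y^\beta$ unless $|\alpha|+r|\beta|=i_0$ and $|\beta|=e_0$, so assume these equalities.

The top-degree term of $\prod_jz_j^{\alpha_j}\phi(z_j)^{\beta_j}$ is $z^{\alpha+r\beta}$. If $\alpha+r\beta$ is a permutation of $(0,\dots,n-1)$, then $\bar\partial\psi(x^\alpha y^\beta)$ is its sign. Otherwise the value is zero.

In the first case $\beta_j\le\lfloor(\alpha_j+r\beta_j)/r\rfloor$ for each $j$, and both sides sum to $e_0$. Hence every $\alpha_j<r$, and the pairs $(\alpha_j,\beta_j)$ are the cells of $\mu$. This proves the claim.

By Steps 1 and 2, the radical of the form $\theta(fg)$ is exactly $\ker\psi$. Thus $R_\mu(K)\cong\overline A$, which has dimension $n!$. ∎
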